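\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}

\title{Rounding Uncrossed Multiflows with Congestion $1+\epsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiflow in a planar graph is \emph{strongly uncrossed} if its support paths can be drawn so that they meet only at the terminals of a common commodity. Chekuri, Naves, Poremba and Shepherd showed that such a flow, if feasible for capacities $u$, can be made unsplittable with load less than $2u(e)+\dmax$ on each edge $e$. Here $\dmax$ is the largest demand.

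We ask three questions about this bound. First, is the factor 2 necessary? It is not: for every $\epsilon\in(0,1]$ we achieve load $(1+\epsilon)u(e)+O(\dmax\log^{3/2}(2/\epsilon))$, whatever the size of the instance. Second, what is possible if each commodity must stay in its own support, as it does in the earlier rounding? Then the factor 2 cannot be improved, and the optimal additive error on instances of size $n$ is $\Theta(\dmax\log^{3/2}n)$. Third, when is the additive error $O(\dmax)$? We prove load $u(e)+12\dmax$ for all feasible pairwise-planar instances, the class for which the earlier rounding was introduced.
\end{abstract}

\section{Introduction}

A \emph{congestion instance} $(G,H,u,d)$ of multicommodity flow has an undirected supply graph $G$ with capacities $u$ and a demand graph $H$ with demand values $d$. A multiflow is \emph{feasible} if it sends $d(h)$ units between the ends of each $h\in E(H)$ and puts load at most $u(e)$ on each supply edge $e$. Fractional feasibility is a linear program. One often needs a flow that is integral, or one that is \emph{unsplittable}, meaning that each demand uses a single path. The price is usually expressed as a load bound $\alpha u(e)+\beta\dmax$, where $\dmax=\max_h d(h)$. In general graphs, randomized rounding \cite{RT} gives $\alpha=1+\epsilon$, but with $\beta$ logarithmic in the size of the graph.

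For planar $G$, Chekuri, Naves, Poremba and Shepherd \cite{CNPS} found a topological condition on the fractional flow under which both $\alpha$ and $\beta$ are constant. Their Theorem~1.3 rounds a feasible \emph{strongly uncrossed} flow (see Section~\ref{sec:drawn}) to an unsplittable flow with load less than $2u(e)+\dmax$. For integral data it also gives an integral flow with load at most $2u(e)$. They apply this to \emph{pairwise-planar} instances, in which any two demands can be drawn in faces of the fixed embedding of $G$ without crossing each other. These guarantees double every capacity, however large it is compared with the demands. This leads to three questions.

\begin{question}\label{q:one}
Can strongly uncrossed flows be rounded with $\alpha$ close to 1 and $\beta$ independent of the instance?
\end{question}

Our main result is that they can. All implied constants in this paper are absolute.

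\begin{theorem}\label{thm:main}
Let $f$ be a feasible strongly uncrossed multiflow for a planar instance $(G,H,u,d)$, and let $0<\epsilon\le1$.
\begin{enumerate}
\item There is an unsplittable flow $f'$ routing $d$ such that, for every $e\in E(G)$,
\[
f'(e)\le(1+\epsilon)u(e)+O\bigl(\dmax\log^{3/2}(2/\epsilon)\bigr).
\]
\item If $d$ is integral, there is an integral flow routing $d$ with load at most $(1+\epsilon)u(e)+O(\log^{3/2}(2/\epsilon))$ on every $e\in E(G)$.
\end{enumerate}
Both flows can be found from $f$ in randomized polynomial time.
\end{theorem}

Let $u_{\max}$ be the largest capacity. Taking $\epsilon=\dmax/(\dmax+u_{\max})$ removes the multiplicative loss.

\begin{corollary}
A feasible strongly uncrossed multiflow can be made unsplittable with load at most
$u(e)+O\bigl(\dmax\log^{3/2}(2+u_{\max}/\dmax)\bigr)$.
\end{corollary}

Call a rounding of $f$ \emph{support-preserving} if each commodity uses only edges on which it has positive flow in $f$. The rounding of \cite{CNPS} has this property.

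\begin{question}
How good can a support-preserving rounding be?
\end{question}

We determine both the best factor and the order of the best additive error. Let $n=|E(G)|+|E(H)|$.

\begin{theorem}\label{thm:support}
The following hold for strongly uncrossed multiflows $f$.
\begin{enumerate}
\item Every $f$ has a support-preserving unsplittable rounding with $f'(e)\le f(e)+O(\dmax\log^{3/2}n)$ for all $e$.
\item For arbitrarily large $n$ there is an $f$ with unit demands such that every support-preserving unsplittable rounding has $f'(e)\ge f(e)+\Omega(\log^{3/2}n)$ for some $e$.
\item For every integer $U\ge1$ there is an $f$ with unit demands and loads at most $U$ such that every support-preserving unsplittable rounding has load $2U$ on some edge.
\end{enumerate}
\end{theorem}

By Item 3, any positive answer to Question~\ref{q:one} has to leave the support. Ours does so as follows. The commodities are nested in the plane and form a forest. We divide the forest into pieces of size polynomial in $1/\epsilon$, and round each piece within its support. The errors of different pieces could add up along a branch. However, we choose the pieces so that, two pieces further down, these errors look two-dimensional. They can then be cancelled by sending a few commodities on detours along the paths of their descendants.

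\begin{question}\label{q:three}
Can one achieve $\alpha=1$ and $\beta=O(1)$?
\end{question}

This would be optimal, as one demand spread over many thin parallel edges shows. We prove it for pairwise-planar instances.

\begin{theorem}\label{thm:pairwise}
Every feasible pairwise-planar instance has an unsplittable flow with load at most $u(e)+12\dmax$. If $u$ and $d$ are integral, it has an integral flow with load at most $u(e)+11$.
\end{theorem}

We do not settle Question~\ref{q:three} for general strongly uncrossed flows. In particular, Theorem~\ref{thm:support} does not show that the logarithmic term in Theorem~\ref{thm:main} is necessary. Like \cite{CNPS}, we need the flow to be strongly uncrossed and not merely uncrossed. We have not optimized constants, and their bounds remain better for small capacities.

\subsection{Organization of the Paper}

Section~\ref{sec:drawn} develops the topology of strongly uncrossed flows. Section~\ref{sec:support} treats rounding within the support and proves Theorem~\ref{thm:support}. Section~\ref{sec:detours} introduces detours and proves Theorem~\ref{thm:main}. Section~\ref{sec:pairwise}, which is independent of the others, proves Theorem~\ref{thm:pairwise}.

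\subsection{Related Work}

The closest work is \cite{CNPS}. We take from it the drawing of a strongly uncrossed flow, the notion of a sector, and the reduction from integral to unsplittable rounding. To our knowledge its bounds were the best known for strongly uncrossed flows and for pairwise-planar instances.

Additive error $O(\dmax)$ is known for single-source instances \cite{DGG}, rings \cite{SSW,Daubel}, outerplanar graphs \cite{AK,AS}, fully-planar instances, where $G+H$ is planar \cite{AKPS}, and the recent stellar-planar instances \cite{PS}. The cut condition characterizes feasibility in all these classes, but not in pairwise-planar instances \cite{CNPS}. For series-parallel graphs, \cite{AKPS} obtains $2u(e)+7.2\dmax$. Our proof of Theorem~\ref{thm:pairwise} follows the pinning strategy of \cite{AK,AKPS,PS}, in which a demand is replaced by a chain of simpler ones. It uses the ring and fully-planar theorems as black boxes.

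The exponent $3/2$ comes from Tusn\'ady's problem on the discrepancy of axis-parallel rectangles. Nikolov \cite{Nikolov} proved the upper bound $O(\log^{3/2}n)$ by combining a matrix factorization with prefix vector balancing, and Lemma~\ref{lem:balance} adapts his argument. Wei \cite{Wei} recently proved the matching lower bound, which we use. Vector balancing along the root paths of a tree appears in \cite{BJMSS,KRR}; we use the online algorithm of Aden-Ali \cite{AdenAli}. We also use two classical devices: rounding one binary digit at a time \cite{LSV}, and maintaining an exact solution with few fractional coordinates \cite{BG}.

\section{Drawn Multiflows}\label{sec:drawn}

We write $f(e)$ for the load of a multiflow $f$ on edge $e$. Graphs may have parallel edges, and all curves are polygonal.

\subsection{Strands, Gates and Sectors}

Thicken the nodes of $G$ to disks and its edges to channels. A multiflow is \emph{uncrossed} if its support paths can be traced through this picture by disjoint curves. It is \emph{strongly uncrossed} if, in addition, the curves of each commodity can be joined at one point in the disk of each of its terminals, with no other contact between curves. The definition in \cite{CNPS} is combinatorial. Section~5.1 of that paper derives this picture from it, and the picture is all we use. Placing a short curve across each channel gives the following object.

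\begin{definition}[Drawn Flow]
In a \emph{drawn flow}, each commodity $h$ has terminals $s_h,t_h$, a demand $d_h>0$, and a list $P_1,\dots,P_k$ of $s_ht_h$-paths with positive \emph{shares} $x_1,\dots,x_k$ summing to 1. Repeated and trivial paths are allowed, and $P_i$ carries flow $d_hx_i$. Each listed path is represented by a simple curve, its \emph{strand}. Each edge $e$ is represented by a simple curve $\gamma_e$, its \emph{gate}, whose two sides correspond to the ends of $e$. We require that:
\begin{itemize}
\item strands of one commodity share their two endpoints and nothing else, and strands of different commodities are disjoint;
\item gates are pairwise disjoint;
\item the strand of $P$ meets only the gates of edges of $P$, and crosses each once, in the order and direction in which $P$ uses these edges.
\end{itemize}
\end{definition}

A commodity with one strand is already routed, and we set it aside whenever it appears. The $k\ge2$ strands of any other commodity $h$ divide the plane into $k$ \emph{sectors}. Number the strands so that the bounded sector $a$ lies between strands $a$ and $a+1$, for $1\le a<k$. Strands $1$ and $k$ then bound a closed disk $D_h$ containing all the strands of $h$.

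The disks have disjoint boundaries, so any two are nested or disjoint. If $D_c\subsetneq D_h$, then $D_c$ lies in a single bounded sector of $h$. Inclusion makes the commodities a rooted forest, with larger disks as ancestors. A path in this forest is \emph{vertical} if it joins a node to one of its ancestors or to itself.

\begin{lemma}\label{lem:types}
For each edge $e$ and commodity $h$, one of the following holds.
\begin{enumerate}
\item[(a)] The ends of $\gamma_e$ are in the same sector, and $e$ is on all paths of $h$ or on none.
\item[(b)] One end is in a bounded sector $a$ and the other is outside $D_h$. The paths using $e$ are exactly $P_1,\dots,P_a$ or exactly $P_{a+1},\dots,P_k$.
\item[(c)] The ends are in different bounded sectors.
\end{enumerate}
For each $e$, at most one commodity is of type (c).
\end{lemma}

\begin{proof}
A gate crosses no strand twice, so it can leave a sector only across the strand by which it did not enter. It therefore visits sectors in cyclic order, which gives the three cases. Two commodities of type (c) would have nested disks. The smaller disk contains both ends of the gate and lies in one sector of the other commodity, a contradiction.
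\end{proof}

\subsection{Trimming and Cutting}

We use two preprocessing steps. The first makes the outermost paths reasonably heavy.

\begin{lemma}[Trimming]\label{lem:trim}
Let $f$ be a drawn flow with demands at most 1, and let $0<\delta<1/2$. There is a drawn flow $g$ for the same demands in which all first and last shares are at least $\delta$, and $g(e)\le f(e)/(1-\delta)+1$ for all $e$.
\end{lemma}

\begin{proof}
For each commodity, let $i$ be the least index with $x_1+\dots+x_i\ge\delta$, and $j$ the greatest with $x_j+\dots+x_k\ge\delta$. Then $i\le j$. Move the shares of the paths before $P_i$ to $P_i$, move those after $P_j$ to $P_j$, and delete the emptied strands.

The total share of a prefix $P_1,\dots,P_a$ increases only if $a\ge j$, and then it was already more than $1-\delta$. Suffixes behave in the same way. Hence commodities of types (a) and (b) increase their load on $e$ by a factor of at most $1/(1-\delta)$. The commodity of type (c) adds at most 1.
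\end{proof}

A gate \emph{passes through} $h$ if it meets $D_h$ but has both ends outside it. A drawn flow is \emph{reduced} if this never happens. If all paths of $h$ use an edge $e$ from $x$ to $y$, then to \emph{cut} $h$ at $e$ is to reserve load $d_h$ on $e$ and replace $h$ by two commodities. One consists of the $s_hx$-subpaths and the other of the $yt_h$-subpaths, with the same demand and shares as $h$. Unsplittable routings of the two combine into one for $h$, by concatenating and shortcutting.

\begin{lemma}[Cutting]\label{lem:cut}
Every drawn flow can be made reduced by cutting each original commodity at most $|E(G)|$ times. Loads (including reserved loads) and first and last shares are unchanged.
\end{lemma}

\begin{proof}
Suppose $\gamma_e$ passes through some commodity, and take such an $h$ with $D_h$ minimal. By Lemma~\ref{lem:types}, the gate crosses strands $1,\dots,k$ of $h$ in order, so all paths of $h$ use $e$ in the same direction. No other commodity meets $\gamma_e\cap D_h$, since its disk would lie inside $D_h$ and the gate would pass through it.

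Erase the strands of $h$ in a thin neighbourhood of $\gamma_e\cap D_h$, and join the loose ends on each side at a new point. This draws the two new commodities, with strands $1$ and $k$ still outermost. No part of the original commodity crosses $\gamma_e$ afterwards, which bounds the number of cuts.
\end{proof}

\subsection{Rays}\label{sec:rays}

Assume now that the flow is reduced. For an end $v$ of a gate, let $C(v)$ be the set of commodities whose disk contains $v$ but not the other end. If $C(v)$ is nonempty, it is a vertical path whose lowest node has the smallest disk containing $v$. The commodities of type (b) for a gate with ends $v,v'$ are those of $C(v)\cup C(v')$. It is convenient to extend these halves of gates all the way outwards. Fix a large disk $B$ containing the drawing.

\begin{lemma}\label{lem:rays}
There are disjoint simple curves, called \emph{rays}, one from each gate end $v$ with $C(v)\ne\emptyset$ to $\partial B$, with the following properties. The ray from $v$ avoids $D_h$ if $v\notin D_h$. If $v\in D_h$, it crosses $\partial D_h$ exactly once, at an interior point of a strand. If $h\in C(v)$, this is the point where the gate crosses $\partial D_h$.
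\end{lemma}

\begin{proof}
Begin with the part of the gate from $v$ to the boundary of the largest disk of $C(v)$. The two parts of one gate lie in disjoint disks, so all these curves are disjoint. The curve from $v$ meets no disk that misses $v$. Indeed, such a disk would lie inside the largest disk of $C(v)$, and the gate would pass through it.

Now treat the disks from smallest to largest, with $B$ last. When we treat $D$, every curve starting in a smaller disk inside $D$ already reaches the boundary of that disk. Let $\Omega$ be the interior of $D$ with these smaller disks removed; it is connected. Every curve that currently enters $\Omega$ is part of a gate and runs on to $\partial D$.

Take the curves that stop at an inner boundary of $\Omega$ one at a time, and continue each through $\Omega$ to $\partial D$, avoiding the endpoints of strands. If it is about to hit an earlier curve, let it run alongside that curve to $\partial D$. The curves stay disjoint, and every curve in $\Omega$ still reaches $\partial D$.
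\end{proof}

For the ray $\rho$ from $v$, write $C(\rho)=C(v)$, and call $\rho$ a \emph{ray of $h$} if $v\in D_h$. In that case put $\sigma(h,\rho)=1$ if $\rho$ leaves $D_h$ across the first strand, and $\sigma(h,\rho)=-1$ if it leaves across the last. Order the rays linearly by their ends on $\partial B$.

\begin{lemma}\label{lem:order}
The order has the following properties.
\begin{enumerate}
\item For each $h$ there is an interval $I_h$ of the order such that $\sigma(h,\cdot)$ takes one value on the rays of $h$ in $I_h$ and the opposite value on the other rays of $h$.
\item If $D_c$ and $D_{c'}$ are disjoint, there are no rays $\rho_1<\rho_2<\rho_3<\rho_4$ with $\rho_1,\rho_3$ rays of $c$ and $\rho_2,\rho_4$ rays of $c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rays of $h$ cross the annulus $B\setminus D_h$ disjointly, so they have the same cyclic order on its two boundaries. This gives Item 1. For Item 2, join $\rho_1$ to $\rho_3$ inside $D_c$ and $\rho_2$ to $\rho_4$ inside $D_{c'}$. This would give two disjoint curves in $B$ with alternating ends on $\partial B$.
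\end{proof}

Suppose each commodity $h$ chooses an index $i(h)$ and routes on $P_{i(h)}$. For a ray $\rho$ starting in sector $a$ of $h$, define
\[
p(h,\rho)=x_1+\dots+x_a,\qquad z(h,\rho)=\mathbf 1[\,i(h)\le a\,].
\]
For a proper descendant $c$ of $h$, define $p(h,c)$ and $z(h,c)$ in the same way, using the sector that contains $D_c$. These agree with $p(h,\rho)$ and $z(h,\rho)$ for every ray $\rho$ of $c$. If $\rho$ is a ray of every member of a set $S$, put
\[
\err(S,\rho)=\sum_{h\in S}d_h\,\sigma(h,\rho)\bigl(z(h,\rho)-p(h,\rho)\bigr).
\]
By Lemma~\ref{lem:types}(b), if $\rho$ comes from $\gamma_e$, then $\err(C(\rho),\rho)$ is exactly the change in the load that the commodities of $C(\rho)$ put on $e$.

\section{Rounding within the Support}\label{sec:support}

\subsection{Balancing a Subtree}

\begin{theorem}[Aden-Ali \cite{AdenAli}, Theorem 1]\label{thm:online}
There is a randomized linear-time online algorithm that assigns signs $\chi_1,\chi_2,\dots$ to vectors $\mathbf v_1,\mathbf v_2,\dots$ of Euclidean norm at most 1, with the following property. For every fixed input, each prefix sum $\sum_{i\le t}\chi_i\mathbf v_i$ is a sum of three, possibly dependent, standard Gaussian vectors.
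\end{theorem}

By H\"older's inequality and a Chernoff bound, each prefix sum $\mathbf s$ then satisfies
\begin{equation}\label{eq:tail}
\Pr\bigl[\,|\langle\mathbf s,\mathbf w\rangle|>\lambda\|\mathbf w\|\,\bigr]\le2e^{-\lambda^2/18}
\quad\text{for every fixed $\mathbf w$ and $\lambda>0$.}
\end{equation}

\begin{lemma}\label{lem:balance}
Let $\Pi$ be a subtree with $m$ commodities, all of demand at most 1, in a reduced drawn flow. In randomized polynomial time we can choose indices $i(h)$, $h\in\Pi$, so that $|\err(S,\rho)|=O(\log^{3/2}(2m))$ for every vertical path $S\subseteq\Pi$ and every ray $\rho$ of its lowest node.
\end{lemma}

\begin{proof}
Let $A(c)$ be the set of proper ancestors of $c$ in $\Pi$. A vertical path with its lowest node removed is a difference of two such sets. So it suffices to bound $\err(A(c),\rho)$ for $c\in\Pi$ and rays $\rho$ of $c$.

We first factor the signs. The intervals $I_h$, $h\in\Pi$, cut the order into at most $2m+1$ consecutive \emph{zones}. Add empty zones to make their number $2^L$, with $1\le L=O(\log(2m))$. We use vectors indexed by the dyadic intervals of zones. Let $\mathbf w_\rho$ indicate the $L+1$ dyadic intervals containing the zone of $\rho$. Each $I_h$ is a disjoint union of at most $2L$ dyadic intervals, and $\sigma(h,\cdot)=\pm(1-2\cdot\mathbf 1_{I_h})$ on the rays of $h$. Hence there is a vector $\mathbf v_h$ with
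\[
\|\mathbf v_h\|\le1+2\sqrt{2L}\le4\sqrt L,\qquad
\langle\mathbf v_h,\mathbf w_\rho\rangle=\sigma(h,\rho)\ \text{ for all rays $\rho$ of $h$.}
\]

Let $K$ be the least power of two with $K\ge m$. Round all prefix sums of shares down to multiples of $1/K$. This contributes at most $m/K\le1$ to each error. Each commodity now has an ordered list of $K$ entries of equal share, where a path may occupy several consecutive entries. We halve all lists repeatedly until each has one entry, which defines $i(h)$.

Suppose the lists have $2^j$ entries. Each $h$ receives a sign $\chi_h$. It keeps the entries in odd positions if $\chi_h=1$, and those in even positions otherwise. Let $J(c)$ be the set of $h\in A(c)$ for which an odd number of entries precede the sector containing $D_c$. The total share preceding that sector changes by $\chi_h2^{-j}$ if $h\in J(c)$, and is unchanged otherwise. So this round contributes
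\begin{equation}\label{eq:round}
2^{-j}\Bigl\langle\sum_{h\in J(c)}\chi_hd_h\mathbf v_h,\ \mathbf w_\rho\Bigr\rangle
\end{equation}
to $\err(A(c),\rho)$.

If $h\in J(c)$, then $J(h)=J(c)\cap A(h)$, because $D_c$ and $D_h$ lie in the same sector of each proper ancestor of $h$. We can therefore choose the signs from the top down. To sign $c$, copy the state that the algorithm of Theorem~\ref{thm:online} reached after signing the members of $J(c)$, and feed it $d_c\mathbf v_c/(4\sqrt L)$. For each $c$, the signs on $J(c)$ are distributed as in a run on one fixed sequence.

There are at most $m(2m+1)$ pairs consisting of a node $c$ and a zone. By \eqref{eq:tail} and a union bound, with probability at least $1/2$ all the quantities \eqref{eq:round} are $O(2^{-j}L\sqrt{\log(2m)})$ in absolute value. We repeat the round until this holds. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Optimal Support-Preserving Bounds}

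\begin{proof}[Proof of Theorem~\ref{thm:support}]
\emph{Item 1.} Scale so that $\dmax=1$ and apply Lemma~\ref{lem:cut}, which leaves at most $n^2$ commodities. Apply Lemma~\ref{lem:balance} to each tree of the forest. On an edge $e$, commodities of type (a) cause no change, and the one of type (c) adds at most 1. Those of type (b) add $\err(C(\rho),\rho)=O(\log^{3/2}n)$ for each of the at most two rays of $\gamma_e$.

\emph{Item 2.} Wei \cite[Theorem 1.1]{Wei} shows that, for $k$ uniformly random points in the unit square, with positive probability every $\pm1$ colouring has an anchored rectangle of imbalance $\Delta=\Omega(\log^{3/2}k)$ or more. Sorting the points by each coordinate gives a permutation $r$ of $\{1,\dots,k\}$ such that, for every $\chi\in\{\pm1\}^k$,
\[
\max_{j,l}\Bigl|\sum_{i\le j,\ r(i)\le l}\chi_i\Bigr|\ge\Delta .
\]

Draw concentric circles $1,\dots,k$. Commodity $i$ has its terminals on circle $i$, at angles $\theta_i=r(i)\pi/k$ and $\theta_i+\pi$. It sends half a unit along each semicircle. For $1\le j,l\le k$, choose distinct angles $\varphi_{jl}$ with $l\pi/k<\varphi_{jl}<(l+1)\pi/k$. At angle $\varphi_{jl}$, squeeze circles $1,\dots,j$ together so that they share one short edge. Do the same at angle $\varphi_{jl}+\pi$. The result is a strongly uncrossed flow in a plane graph with $O(k^3)$ edges.

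A support-preserving rounding chooses one semicircle for each $i$. Put $\chi_i=1$ if it is the one from $\theta_i$ to $\theta_i+\pi$ in the positive direction, and $\chi_i=-1$ otherwise. The load at $\varphi_{jl}$ changes by
\[
X_{jl}=\frac12\sum_{i\le j,\ r(i)\le l}\chi_i-\frac12\sum_{i\le j,\ r(i)>l}\chi_i,
\]
and the load on the opposite edge changes by $-X_{jl}$. Since $X_{jl}+X_{jk}=\sum_{i\le j,\,r(i)\le l}\chi_i$, some load rises by at least $\Delta/2$.

\emph{Item 3.} We use a variant of the diamond graphs. Start with one \emph{active} edge and no flow, and repeat the following step $2U$ times. Replace each active edge $xy$ by a 4-cycle $x,s,y,t$, and send all paths that used $xy$ along $x,s,y$. Add a unit demand $st$, split equally between $s,x,t$ and $s,y,t$. The edges $xs$ and $sy$ become active, while $xt$ and $yt$ do not.

Drawing the new strands along the inside of the 4-cycle keeps the flow strongly uncrossed. After $j$ steps, active edges have load $j/2$ and all others have load $1/2$. The support of each commodity is a cycle, so a support-preserving rounding picks one of its two paths. Each new commodity therefore uses $xs$ or $sy$ in full. By induction, some active edge has load $j$ after $j$ steps.
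\end{proof}

\section{Rounding with Detours}\label{sec:detours}

Until Section~\ref{sec:final}, the drawn flow $f$ is reduced and all demands are at most 1.

\subsection{Detours and Their Cost}

For a commodity $c$, let $Z_c$ be the symmetric difference of the edge sets of its first and last paths. All degrees in $Z_c$ are even. An edge $e$ is in $Z_c$ precisely when $\gamma_e$ crosses $\partial D_c$ exactly once. If the gate has ends $v,v'$, this means $c\in C(v)\cup C(v')$.

Partition the forest into subtrees. Each commodity $h$ will choose an index $i(h)$ and a set $R_h$ of proper descendants in its own subtree, its \emph{detours}. Let $E_h$ be the symmetric difference of $E(P_{i(h)})$ and all the sets $Z_c$ with $c\in R_h$. Degrees in $E_h$ have the same parities as in $P_{i(h)}$. So $E_h$ contains an $s_ht_h$-path, and we route $h$ on it.

For a ray $\rho$ of $h$, obtain $\hat z(h,\rho)\in\{0,1\}$ by flipping $z(h,\rho)$ once for each $c\in R_h$ of which $\rho$ is a ray. For a subtree $T$ of the partition, define
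\begin{equation}\label{eq:cost}
\cost(\rho,T)=\sum_{h\in T\cap C(\rho)}d_h\,\sigma(h,\rho)\bigl(\hat z(h,\rho)-p(h,\rho)\bigr)
\;+\sum_{\substack{h\in T\setminus C(\rho)\\ R_h\cap C(\rho)\ne\emptyset}}d_h .
\end{equation}
This is zero if $T$ misses $C(\rho)$.

\begin{lemma}\label{lem:cost}
The new load on $e$ is at most $f(e)+1+\sum_\rho\sum_T\cost(\rho,T)$, where $\rho$ ranges over the at most two rays of $\gamma_e$.
\end{lemma}

\begin{proof}
We charge $d_h$ to every edge of $E_h$. Suppose $h\in C(\rho)$ for a ray $\rho$ of $\gamma_e$. No descendant of $h$ has the other end of the gate in its disk. So for $c\in R_h$ we have $e\in Z_c$ exactly when $\rho$ is a ray of $c$. By Lemma~\ref{lem:types}(b), the indicator of $e\in E_h$ is $\hat z(h,\rho)$ if $\sigma(h,\rho)=1$, and $1-\hat z(h,\rho)$ otherwise. The old share of $h$ on $e$ is $p(h,\rho)$ or $1-p(h,\rho)$, respectively. This gives the first sum in \eqref{eq:cost}.

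A commodity of type (a) changes its load on $e$ only if $e\in Z_c$ for some $c\in R_h$. The second sum covers this case. The commodity of type (c) adds at most 1.
\end{proof}

\subsection{Leaders and Pieces}

Fix a subtree $T$ with at most $N$ levels. It may have exponentially many nodes, so we divide it into small pieces. For $b\in T$, let $A(b)$ be the set of its proper ancestors in $T$. The \emph{pattern} of a ray $\rho$ of $b$ on $A(b)$ is the vector $(\sigma(h,\rho):h\in A(b))$.

\begin{definition}[Leaders, Pieces]
The root of $T$ is a \emph{leader}. Given a leader $b$, a proper descendant $c\in T$ of $b$ is \emph{wide for $b$} if the rays of $c$ have at least three different patterns on $A(b)$. The \emph{piece} $\Pi(b)$ consists of $b$ and all nodes wide for $b$. Every node of $T\setminus\Pi(b)$ whose parent is in $\Pi(b)$ is again a leader.
\end{definition}

A ray of a node is also a ray of its parent. So each piece is a subtree, and the pieces partition $T$. Width is measured against the commodities above the leader only, and this is what keeps a piece small.

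\begin{lemma}\label{lem:small}
Every piece has at most $2N^2$ nodes.
\end{lemma}

\begin{proof}
The intervals $I_h$, $h\in A(b)$, cut the order into fewer than $2N$ zones. Rays of $b$ in the same zone have the same pattern. For each wide node, choose three of its rays in different zones, and label the node with the middle zone.

Suppose wide nodes $c,c'$ with disjoint disks get the same label. Let their chosen rays be $\rho_1<\rho_2<\rho_3$ and $\rho_1'<\rho_2'<\rho_3'$, with $\rho_2<\rho_2'$. Then $\rho_1'<\rho_2<\rho_2'<\rho_3$, contrary to Lemma~\ref{lem:order}. Hence the piece has at most $2N$ leaves, and it has at most $N$ levels.
\end{proof}

Choose the indices $i(h)$ by applying Lemma~\ref{lem:balance} to each piece separately. There is then an $M=O(\log^{3/2}(2N))$ such that
\begin{equation}\label{eq:M}
|\err(S,\rho)|\le M
\end{equation}
for every vertical path $S$ inside one piece and every ray $\rho$ of its lowest node.

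\subsection{Cancelling the Errors of Earlier Pieces}

\begin{lemma}\label{lem:cancel}
The detours in $T$ can be chosen so that $\cost(\rho,T)\le11M+14$ for every ray $\rho$.
\end{lemma}

\begin{proof}
We first construct a fractional correction at each leader, then turn it into detours, and finally bound their cost.

\medskip\noindent{\bf The corrections.}
Let $b$ be a leader, and let $b_1,\dots,b_j=b$ be the leaders on the path from the root of $T$ to $b$. For $l<j$, let $S_l$ be the part of this path in $\Pi(b_l)$. Put $W(b)=S_1\cup\dots\cup S_{j-2}$. This equals $A(b_{j-1})$ when $j\ge2$, and is empty when $j\le2$. Since $b$ is not wide for $b_{j-1}$, the rays of $b$ have at most two patterns on $W(b)$.

Write $p_h=p(h,b)$ and $z_h=z(h,b)$. These values do not change as we descend further. Working from the top down, we construct $y^b\in[0,1]^{W(b)}$ with three properties.
\begin{enumerate}
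\item[(i)] $\sum_{h\in W(b)}d_h\,\sigma(h,\rho)(y^b_h-p_h)=0$ for every ray $\rho$ of $b$.
\item[(ii)] At most two coordinates of $y^b$ are fractional. Every integral coordinate of $y^{b_{j-1}}$ has the same value in $y^b$.
\item[(iii)] We have $y^b_h=z_h$ for all $h\in S_{j-2}$ outside a set $X_{j-2}\subseteq S_{j-2}$ of total demand at most $2M+2$.
\end{enumerate}

There is nothing to do when $j\le2$. Otherwise, start with the vector $y$ that equals $y^{b_{j-1}}$ on $W(b_{j-1})$ and $z$ on $S_{j-2}$. If $b$ has no rays, take $y^b=y$. If it does, choose rays $\rho,\rho'$ of $b$, possibly equal, that represent all its patterns on $W(b)$. Divide $W(b)$ into two classes $W_+$ and $W_-$ according to the sign of $\sigma(h,\rho)\sigma(h,\rho')$, and put
\[
\eta_\pm=\sum_{h\in W_\pm}d_h\,\sigma(h,\rho)(y_h-p_h).
\]
The sums in (i) for $\rho$ and $\rho'$ are $\eta_++\eta_-$ and $\eta_+-\eta_-$. So our goal is $\eta_+=\eta_-=0$.

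Both rays are also rays of $b_{j-1}$. By (i) for that leader, $W(b_{j-1})$ contributes zero to both sums, and hence zero to each of $\eta_+,\eta_-$. By \eqref{eq:M}, $S_{j-2}$ contributes at most $M$ in absolute value to both sums, and hence to each of $\eta_+,\eta_-$.

Suppose $\eta_+>0$. Consider those $h\in S_{j-2}\cap W_+$ for which moving $y_h$ from $z_h$ to $1-z_h$ decreases $\eta_+$. Move these coordinates continuously, one after another. If all were moved completely, each term of $\eta_+$ from $S_{j-2}$ would be at its minimum over $y_h\in[0,1]$, and so would be nonpositive. Hence $\eta_+$ reaches zero, and we stop at that moment. At most one moved coordinate is fractional, and the moved coordinates have total demand at most $M+1$. The case $\eta_+<0$ and the class $W_-$ are handled in the same way. Let $X_{j-2}$ be the set of all moved coordinates.

Finally, while some class has two fractional coordinates, change both, keeping the sum for that class at zero, until one becomes integral. The resulting vector $y^b$ satisfies (i)--(iii).

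\medskip\noindent{\bf The detours.}
Put the leader $b$ in $R_h$ if $y^b_h=1-z_h$ and this equality does not hold at any leader above $b$. By (ii), the equality then persists at all leaders below $b$.

Fix a ray $\rho$ such that $C(\rho)$ meets $T$, and consider the path from the root of $T$ to the lowest node of $T\cap C(\rho)$. This path consists of all nodes of $T$ of which $\rho$ is a ray. Let $b_1,\dots,b_m$ be its leaders, and $S_1,\dots,S_m$ its intersections with their pieces. The sets $X_1,\dots,X_{m-2}$ are given by (iii); all other sets $X_l$, and all $S_l$ with $l\le0$, are taken to be empty.

By construction, $\hat z(h,\rho)=y^{b_m}_h$ whenever the latter is defined and integral, and $\hat z(h,\rho)=z(h,\rho)$ otherwise. By (ii) and (iii), a commodity $h\in S_l$ has a detour on this path only if $h\in X_l$.

\medskip\noindent{\bf The cost.}
Let the top node of $T\cap C(\rho)$ lie in $S_i$. We bound three contributions to \eqref{eq:cost}.

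First, a commodity $h$ in the second sum lies in $S_1\cup\dots\cup S_i$ and has a detour $b_l$ with $l\ge i$. Either $h\in X_{i-2}\cup X_{i-1}\cup X_i$, or $h\in S_1\cup\dots\cup S_{i-3}=W(b_{i-1})$. In the latter case its coordinate changes after $b_{i-1}$, so it is one of the at most two fractional coordinates of $y^{b_{i-1}}$. The second sum is therefore at most $3(2M+2)+2=6M+8$.

Next, the nodes of $C(\rho)$ in $S_i\cup S_{m-1}\cup S_m$ form at most three vertical paths, each inside one piece. With $z$ in place of $\hat z$, they contribute at most $3M$ to the first sum, by \eqref{eq:M}. Among these nodes, $\hat z$ and $z$ differ only on $X_i$. So they contribute at most $5M+2$.

The remaining nodes form $S'=S_{i+1}\cup\dots\cup S_{m-2}$. If $S'$ is nonempty, then $S'=W(b_m)\setminus W(b_{i+2})$. Subtract (i) for $b_{i+2}$ from (i) for $b_m$. By (ii), the two vectors differ in at most two coordinates of $W(b_{i+2})$, so
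\[
\Bigl|\sum_{h\in S'}d_h\,\sigma(h,\rho)\bigl(y^{b_m}_h-p(h,\rho)\bigr)\Bigr|\le2 .
\]
Replacing $y^{b_m}$ by $\hat z$ changes at most two more terms, so $S'$ contributes at most $4$. The three bounds sum to $11M+14$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that any drawn flow $f$ can be made unsplittable with
\begin{equation}\label{eq:goal}
f'(e)\le(1+\epsilon)f(e)+O\bigl(\dmax\log^{3/2}(2/\epsilon)\bigr).
\end{equation}
For $j\ge0$, the commodities with demand in $(2^{-j-1}\dmax,\,2^{-j}\dmax]$ form a drawn flow of their own. If \eqref{eq:goal} holds for each of these classes, it holds for $f$, because the additive errors form a geometric series. After scaling, we may therefore assume that all demands lie in $(1/2,1]$.

Put $\delta=\epsilon/3$. Apply Lemma~\ref{lem:trim} to get a flow $g$, and then Lemma~\ref{lem:cut} to make it reduced. If $\rho$ is a ray of $\gamma_e$, every $h\in C(\rho)$ uses $e$ on its first or last path, and so puts load at least $\delta/2$ on $e$. The sets $C(\rho)$ for the rays of $\gamma_e$ thus have at most $2g(e)/\delta$ members in total.

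Group the levels of the forest into consecutive bands of $N$ levels. The components of the bands partition the forest into subtrees, and we apply Lemma~\ref{lem:cancel} to each. A vertical path with $\ell$ nodes meets at most $\ell/N+2$ of them. By Lemma~\ref{lem:cost},
\[
f'(e)\le g(e)+1+\Bigl(\frac{2g(e)}{\delta N}+4\Bigr)(11M+14).
\]
Take $N=\lceil\kappa\delta^{-3}\rceil$. Then $\delta^2N\ge\kappa^{2/3}N^{1/3}$, while $M=O(\log^{3/2}(2N))$. So for a large enough absolute constant $\kappa$ we have $2(11M+14)\le\delta^2N$, and
\[
f'(e)\le(1+\delta)g(e)+O\bigl(\log^{3/2}(1/\delta)\bigr)
\le\frac{1+\delta}{1-\delta}\,f(e)+O\bigl(\log^{3/2}(1/\delta)\bigr).
\]
Since $(1+\delta)/(1-\delta)\le1+\epsilon$, this proves \eqref{eq:goal} and Item 1. Every step takes time polynomial in the size of the instance and of $f$; the number $N$ is used only as a threshold on depth.

For Item 2, first route $\lfloor f(P)\rfloor$ units on each support path $P$. What remains of a commodity has an integer value smaller than its number of support paths. As in \cite{CNPS}, divide this remainder into groups of consecutive strands, each of value 1, doubling a strand when two groups share it. Give each group its own pair of endpoints next to the old pair. This is a drawn flow of polynomial size with unit demands, and we apply \eqref{eq:goal} to it.
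\end{proof}

\section{Additive Error in Pairwise-Planar Instances}\label{sec:pairwise}

We reduce Theorem~\ref{thm:pairwise} to two known results.

\begin{theorem}[Alem\'an Espinosa, Kumar, Poremba and Shepherd \cite{AKPS}]\label{thm:fully}
If $G+H$ is planar and $(G,H,u,d)$ is feasible, there is an unsplittable flow with load at most $u(e)+2\dmax$.
\end{theorem}

\begin{theorem}[D\"aubel \cite{Daubel}]\label{thm:ring}
On a cycle, any fractional multiflow can be made unsplittable while raising the load of each edge by at most $1.3\dmax$.
\end{theorem}

\subsection{Necklaces}

Let $G$ be a 2-connected plane graph, so that its faces are bounded by cycles. A \emph{necklace} is a pair of faces $F,F'$ with $m\ge2$ common nodes $v_1,\dots,v_m$, listed in order around $F$. It is \emph{long} if $m\ge3$. Its \emph{links} are the pairs $v_iv_{i+1}$, with indices modulo $m$.

Join a point of $F$ to a point of $F'$ by $m$ internally disjoint curves, one through each $v_i$ and otherwise inside the two faces. They divide the sphere into $m$ regions, and every other face lies in one region. The part of $G$ in the closed region between $v_i$ and $v_{i+1}$ is the $i$th \emph{bead}. It contains the segments from $v_i$ to $v_{i+1}$ of the boundaries of $F$ and $F'$. Beads are edge-disjoint and meet only in the nodes $v_i$.

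\begin{lemma}\label{lem:necklace}
Adding all links of all necklaces to $G$ gives a planar graph. Moreover, each long necklace can be assigned to one of its two faces so that no face receives more than three.
\end{lemma}

\begin{proof}
Draw the links of each necklace in one of its faces. Links of the same necklace do not alternate around that face. Suppose $\{F,F'\}$ and $\{F,F''\}$ are both drawn in $F$. The face $F''$ lies in one region of $\{F,F'\}$, so all its common nodes with $F$ lie on one boundary segment from $v_i$ to $v_{i+1}$. Again no two links alternate, so all can be drawn without crossing.

Now consider the simple graph whose nodes are the faces and whose edges are the long necklaces. Draw each edge through one common node of its two faces. A crossing is forced only if the faces of two long necklaces $\{F_1,F_2\}$ and $\{F_3,F_4\}$ alternate around a node $v$. In that case $F_3$ and $F_4$ lie in the two regions of $\{F_1,F_2\}$ that meet at $v$. Since $m\ge3$, the corresponding beads share only $v$, so $\{F_3,F_4\}$ is not a necklace. Hence this graph is planar, and so has an orientation with out-degrees at most three.
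\end{proof}

\subsection{Reduction to Fully-Planar Instances}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
We first reduce to blocks. All paths of a demand enter and leave the same blocks of $G$ at the same nodes. So we may replace it by one demand in each of these blocks.

The instance in a block $Q$ is again pairwise-planar. To see this, take a non-crossing drawing of two original demands, and extend each curve along paths of $G$ to the terminals of its portion in $Q$. Each extended curve lies in a face of $Q$. If the four new terminals are distinct, the extensions hang from different nodes of $Q$, so the curves are disjoint. If they are not distinct, the two portions can be drawn without crossing in any case. A block with one edge needs no rounding, so we may assume that $G$ is 2-connected.

Write a feasible flow as $f_1+f_2$. Here $f_1$ routes the demands whose terminals have exactly one common face, and $f_2$ routes the others. Two demands of the first kind in the same face do not alternate, by pairwise planarity. These demands thus form a fully-planar instance, and Theorem~\ref{thm:fully} routes them with load at most $f_1(e)+2\dmax$.

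Attach each remaining demand to one necklace whose faces both contain its terminals. If the necklace is not long, the demand is already a link. Consider a long necklace and the demands attached to it. Each of their support paths runs through consecutive beads in one of the two directions. So their flow projects to a fractional flow on the cycle $v_1,\dots,v_m$. If this has load $\lambda_i$ on link $i$, then the subpaths in bead $i$ form a $v_iv_{i+1}$-flow of value $\lambda_i$.

Apply Theorem~\ref{thm:ring} to the cycle. Replace each attached demand $h$ by one demand of value $d(h)$ on each link of its chosen route. The total demand on link $i$ is now at most $\lambda_i+1.3\dmax$. We can route up to $\lambda_i$ of it fractionally on the old subpaths. We route the rest along the $i$th boundary segment of the face to which Lemma~\ref{lem:necklace} assigns the necklace. These segments are edge-disjoint, so the necklace adds at most $1.3\dmax$ to each edge of that face.

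An edge lies on two faces, and each face receives at most three necklaces. The link demands are therefore feasible for capacities $f_2(e)+7.8\dmax$. By Lemma~\ref{lem:necklace} they form a fully-planar instance, so Theorem~\ref{thm:fully} routes them unsplittably with load at most $f_2(e)+9.8\dmax$. Concatenating and shortcutting their paths routes the original demands. The total load is at most $u(e)+11.8\dmax$.

For integral data, first replace each demand $h$ by $d(h)$ parallel unit demands, which preserves pairwise planarity. The resulting load is an integer at most $u(e)+11.8$, and hence at most $u(e)+11$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdenAli} I.~Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.

\bibitem{AK} D.~Alem\'an Espinosa and N.~Kumar. Unsplittable multicommodity flows in outerplanar graphs. arXiv:2505.13635, 2025.

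\bibitem{AKPS} D.~Alem\'an Espinosa, N.~Kumar, J.~Poremba, and F.~B. Shepherd. Unsplittable flow cut gap in undirected graphs. In \emph{SODA}, pages 1570--1605, 2026.

\bibitem{AS} D.~Alem\'an Espinosa and N.~Schlomberg. Pinning on tight cuts: improved algorithm and bounds for unsplittable multicommodity flows in outerplanar graphs. In \emph{ICALP}, 2026. arXiv:2606.04456.

\bibitem{BJMSS} N.~Bansal, H.~Jiang, R.~Meka, S.~Singla, and M.~Sinha. Prefix discrepancy, smoothed analysis, and combinatorial vector balancing. In \emph{ITCS}, 2022.

\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem{CNPS} C.~Chekuri, G.~Naves, J.~Poremba, and F.~B. Shepherd. Uncrossed multiflows and applications to disjoint paths. In \emph{APPROX/RANDOM}, 2026. Numbering refers to the full version, arXiv:2511.00254.

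\bibitem{Daubel} K.~D\"aubel. An improved upper bound for the ring loading problem. \emph{SIAM Journal on Discrete Mathematics}, 2022. arXiv:1904.02119.

\bibitem{DGG} Y.~Dinitz, N.~Garg, and M.~X. Goemans. On the single-source unsplittable flow problem. \emph{Combinatorica}, 19:17--41, 1999.

\bibitem{KRR} J.~Kulkarni, V.~Reis, and T.~Rothvoss. Optimal online discrepancy minimization. In \emph{STOC}, 2024.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7:151--160, 1986.

\bibitem{Nikolov} A.~Nikolov. Tighter bounds for the discrepancy of boxes and polytopes. \emph{Mathematika}, 63:1091--1113, 2017.

\bibitem{PS} J.~Poremba and F.~B. Shepherd. A family of well-behaved multiflow instances. arXiv:2611.03858, 2026.

\bibitem{RT} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica}, 7:365--374, 1987.

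\bibitem{SSW} A.~Schrijver, P.~Seymour, and P.~Winkler. The ring loading problem. \emph{SIAM Journal on Discrete Mathematics}, 11:1--14, 1998.

\bibitem{Wei} Z.~Wei. Tight bounds for Tusn\'ady's problem in the plane. arXiv:2610.08130, 2026.

\end{thebibliography}

\end{document}
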